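\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\T{\mathbb{T}}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ent}{\mathcal{E}}
\newcommand{\grp}{\mathcal{G}}
\newcommand{\Se}{\mathbf{S}^{\varepsilon}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Lipschitz Hausdorff--Young inequalities for the $SU(2n)$-valued nonlinear Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the inverse $SU(2n)$-valued nonlinear Fourier transform, on data bounded away from one, is Lipschitz from $L^q$ to $\ell^p$ if and only if $p>2$ and $1/p+1/q\le 1$. We also prove the corresponding estimate for the forward transform. The inverse is not uniformly continuous from $L^\infty$ to $\ell^2$, which answers a question of Alexis, Becker, Oliveira e Silva and Thiele. The Lipschitz constant is independent of $n$ for $p=\infty$, but in general not for finite $p$.
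\end{abstract}
\tableofcontents

\section{Introduction}

The phase factors of quantum signal processing are, up to a change of variables, nonlinear Fourier coefficients \cite{AMT}. Their sensitivity to errors in the target function is therefore governed by the continuity properties of an inverse nonlinear Fourier transform (NLFT). For the $SU(2)$-valued NLFT, a Lipschitz bound from $L^2$ to $\ell^\infty$ was proved in \cite{AMT} for targets of modulus below $2^{-1/2}$, and in \cite{ALMTW} for all targets bounded away from one. Alexis, Becker, Oliveira e Silva and Thiele \cite{ABOT} extended it to $SU(2n)$ and asked whether $\ell^\infty$ can be replaced by $\ell^2$.

Other stability estimates require data that are small in the Wiener algebra \cite{DLNW}, or concern sequences of a fixed finite length \cite{NSYL,NY}. Alexis, Mnatsakanyan and Oganesyan \cite{AMO} showed that there is no Lipschitz bound from $L^2$ to $\ell^2$ on the set of all outer data. Their theorem does not keep the data a fixed distance away from one, so it leaves the question of \cite{ABOT} open. Hausdorff--Young inequalities for the size of a single forward transform go back to Christ and Kiselev \cite{CK}, and Suragan \cite{Su} recently obtained the constant one in the $SU(1,1)$ model. In this paper we prove Hausdorff--Young inequalities for differences, for both the inverse and the forward transform, and find their exact range.

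We recall the setting of \cite{ABOT}. We write $|X|$ for the Hilbert--Schmidt norm of a matrix and $\|X\|_\op$ for its operator norm. All $L^q$ and $\ell^p$ norms are formed with $|\cdot|$, and the circle $\T$ carries its uniform probability measure. Let $\grp_0$ and $\grp_1$ be the groups of upper and of lower triangular $n\times n$ matrices with positive diagonal, and fix $\alpha:\{0,1\}\to\{0,1\}$.

For $0<\epsilon<1$, let $\Se$ be the set of measurable $B:\T\to\C^{n\times n}$ with $\|B\|_\op\le1-\epsilon$ almost everywhere. By \cite[Theorem 1.2]{ABOT}, each $B\in\Se$ has exactly one $SU(2n)$-valued completion
\[
Y_\alpha(B)=\begin{pmatrix}A&B\\C&D\end{pmatrix}
\]
such that $A^*,D\in H^\infty(\D)$ have outer determinants, $A(\infty)\in\grp_{\alpha(0)}$ and $D(0)\in\grp_{\alpha(1)}$. If $B$ is constant, so is $Y_\alpha(B)$. The NLFT of a finitely supported sequence of matrices with $\|F_j\|_\op<1$ is the ordered product
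\[
\mathcal F_\alpha(F)=\prod_{j\in\Z}^{\curvearrowright}\Lambda^jY_\alpha(F_j)\Lambda^{-j},
\qquad \Lambda(z):=\begin{pmatrix}z\Id&0\\0&\Id\end{pmatrix},
\]
and $\mathcal F_\alpha$ extends continuously to square summable sequences.

By \cite[Theorem 1.6]{ABOT}, for each $B\in\Se$ there is a unique square summable $F$ with $\mathcal F_\alpha(F)=Y_\alpha(B)$. It satisfies
\begin{equation}\label{eq:plancherel}
\sum_{j\in\Z}\log\det(\Id-F_jF_j^*)=\int_\T\log\det(\Id-BB^*).
\end{equation}
Throughout, $F$ and $F'$ denote the sequences associated in this way to $B$ and $B'$. The stability part of the same theorem is the estimate
\begin{equation}\label{eq:old}
\|F-F'\|_{\ell^\infty}\le C_{\epsilon,n}\|B-B'\|_{L^2},\qquad B,B'\in\Se.
\end{equation}
Our main result improves both exponents in \eqref{eq:old}.

\begin{theorem}\label{thm:inverse}
Let $2<p\le\infty$ and $1/p+1/q=1$. For all $B,B'\in\Se$,
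\begin{equation}\label{eq:inverse}
\|F-F'\|_{\ell^p}\le\frac{C_p}{\epsilon}\Big(1+n\log\frac1\epsilon\Big)^{\frac2{p-2}}\|B-B'\|_{L^q},
\end{equation}
where $C_p$ depends only on $p$.
\end{theorem}

In particular, the constant in \eqref{eq:old} can be taken independent of $n$. For finite $p$ we know of no earlier estimate of this kind, even when $n=1$. The forward transform obeys the dual inequality.

\begin{theorem}\label{thm:forward}
Let $2<p\le\infty$ and $1/p+1/q=1$. For all $B,B'\in\Se$,
\[
\|Y_\alpha(B)-Y_\alpha(B')\|_{L^p}\le C_{p,\epsilon,n}\|F-F'\|_{\ell^q}.
\]
\end{theorem}

The next result shows that the exponents in Theorem \ref{thm:inverse} are optimal, and that for finite $p$ the dependence on $n$ cannot be removed.

\begin{theorem}\label{thm:sharp}
Let $0<\epsilon<1$ and consider the map $B\mapsto F$ on $\Se$.
\begin{enumerate}[label=\alph*)]
\item\label{it:two} For every $n$, it is not uniformly continuous from $L^\infty$ to $\ell^2$.
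\item\label{it:line} For every $n$, it is not Lipschitz from $L^q$ to $\ell^p$ if $1/p+1/q>1$.
\item\label{it:dim} If $2<p<\infty$ and $1-\epsilon>\cos\frac{\pi}{2p}$, then its Lipschitz constant from $L^\infty$ to $\ell^p$ is unbounded as a function of $n$.
\end{enumerate}
\end{theorem}

Part \ref{it:two} answers the question of \cite{ABOT} in the negative, even for scalar data of arbitrarily small norm. Since the $L^q$ and $\ell^p$ norms are monotone in the exponents, we obtain the whole range.

\begin{cor}
Let $n\ge1$, $0<\epsilon<1$ and $1\le p,q\le\infty$. The map $B\mapsto F$ is Lipschitz on $\Se$ from $L^q$ to $\ell^p$ if and only if $p>2$ and $1/p+1/q\le1$.
\end{cor}

The restriction to $\Se$ is needed for all exponents. Indeed, for $n=1$ and $0<\theta<\pi/4$, the function $B=\frac12(1+z)\sin2\theta$ has the coefficients $F_0=F_1=\sin\theta$, and $\partial_\theta B\to0$ as $\theta\to\pi/4$. We do not determine the optimal dependence of the constant in \eqref{eq:inverse} on $p$, $\epsilon$ or $n$.

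Theorems \ref{thm:inverse} and \ref{thm:forward} follow from a linear Hausdorff--Young inequality for products of two columns of transfer matrices. These are the squared eigenfunctions of scattering theory \cite{Ka}. Suragan \cite{Su} also freezes the sequence and estimates a linear operator, but his system is orthonormal. Ours is not, and by part \ref{it:two} it has no uniform $L^2$ bound with which to interpolate. Instead, in Section \ref{sec:local} we localize the Plancherel identity at an arbitrary point of the disc. In Section \ref{sec:ao} we deduce that sums of squared eigenfunctions over adjacent intervals are almost orthogonal, with errors controlled in $L^p$. In Section \ref{sec:HY} we orthogonalize along a tree of intervals and absorb the errors. Section \ref{sec:ex} contains the counterexamples. A glossary follows the references.

\section{Transfer matrices and a local Plancherel inequality}\label{sec:local}

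Fix $B\in\Se$, let $M=Y_\alpha(B)=\mathcal F_\alpha(F)$, and put
\[
\ent:=n\log\frac1\epsilon,\qquad
Y_j:=\begin{pmatrix}E_j&F_j\\G_j&H_j\end{pmatrix}:=Y_\alpha(F_j),\qquad
e_1:=\begin{pmatrix}\Id\\0\end{pmatrix},\quad e_2:=\begin{pmatrix}0\\\Id\end{pmatrix}.
\]
On $\T$ we have $|\det D|^2=\det(\Id-B^*B)\ge\epsilon^n$. By outerness and \eqref{eq:plancherel},
\begin{equation}\label{eq:entropy}
|\det D|^2\ge e^{-\ent}\ \text{ on }\D,\qquad
\sum_j|F_j|^2\le-\sum_j\log\det(\Id-F_jF_j^*)\le\ent.
\end{equation}

\subsection{Basic properties}

We use the following facts from \cite[Sections 3 and 4]{ABOT}. The map $\mathcal F_\alpha$ is continuous from $\ell^2$ to $L^2$, and it turns sums of sequences with ordered supports into products. If a sequence is supported in a possibly infinite interval $[c,d]$, then the blocks $A,B,C,D$ of its NLFT have frequencies in $[c-d,0]$, $[c,d]$, $[-d,-c]$, $[0,d-c]$, respectively. Moreover $A(\infty)\in\grp_{\alpha(0)}$ and $D(0)\in\grp_{\alpha(1)}$.

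Let $M_{<j}$ and $M_{\ge j}$ be the NLFTs of $F\mathbf 1_{(-\infty,j)}$ and $F\mathbf 1_{[j,\infty)}$, and label their blocks accordingly. Define
\[
\Theta_j:=M_{<j}\Lambda^j,\qquad
\Theta_{j,k}:=\Theta_j^*\Theta_k=Y_j\Lambda\, Y_{j+1}\Lambda\cdots Y_{k-1}\Lambda\quad(j\le k).
\]
These functions are unitary on $\T$. The function $\Theta_{j,k}$ is a polynomial of degree at most $k-j$ with determinant $z^{n(k-j)}$. We also set
\[
\Gamma:=(e_1,Me_2)=\begin{pmatrix}\Id&B\\0&D\end{pmatrix},\qquad
N_j:=\Theta_j^*\Gamma\Lambda^j,\qquad \rho_j:=e_2^*\Theta_j,
\]
so that
\begin{equation}\label{eq:weight}
\Gamma^*\Gamma=\begin{pmatrix}\Id&B\\B^*&\Id\end{pmatrix},\qquad
N_j^*N_j=\begin{pmatrix}\Id&z^{-j}B\\z^jB^*&\Id\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:N}
The functions $N_j$, $N_j^{-1}$ and $\rho_j$ belong to $H^\infty(\D)$, and
\begin{equation}\label{eq:N0}
N_j(0)=\begin{pmatrix}A_{<j}(\infty)^*&F_jD_{\ge j+1}(0)\\0&D_{\ge j}(0)\end{pmatrix},
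\qquad D_{\ge j}(0)=H_jD_{\ge j+1}(0).
\end{equation}
For each $w\in\D$, the numbers
\[
h_j(w):=-\log\det\big(\rho_j(w)\rho_j(w)^*\big)
\]
lie in $[0,\ent]$ and are nondecreasing in $j$.
\end{lemma}

\begin{proof}
Since $M=M_{<j}M_{\ge j}$, we have
\[
N_j=\begin{pmatrix}A_{<j}^*&z^{-j}B_{\ge j}\\z^jB_{<j}^*&D_{\ge j}\end{pmatrix},
\qquad\rho_j=(z^jC_{<j},\,D_{<j}).
\]
The frequency supports show that both are analytic and that $z^jB_{<j}^*$ vanishes at $0$. Evaluating $N_je_2=Y_j\Lambda N_{j+1}e_2$ at $0$ gives the rest of \eqref{eq:N0}. As $\det N_j=\det D$, the first bound in \eqref{eq:entropy} gives $N_j^{-1}\in H^\infty$.

The functions $\rho_j$, $N_je_2$ and $\Theta_{j,k}$ have operator norm at most one on $\T$, and hence on $\D$. From $\rho_k=\rho_j\Theta_{j,k}$ and $D=\rho_kN_ke_2$ we obtain, for $j\le k$,
\[
D(w)D(w)^*\le\rho_k(w)\rho_k(w)^*\le\rho_j(w)\rho_j(w)^*\le\Id.
\]
Now take determinants and use \eqref{eq:entropy}.
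\end{proof}

\subsection{The local Plancherel inequality}

Let $\mu_w$ be the harmonic measure on $\T$ for $w\in\D$. By Lemma \ref{lem:N}, the matrix $\rho_j(w)$ has rank $n$. Let $\pi_j=\pi_j(w)$ be the orthogonal projection of $\C^{2n}$ onto $(\ker\rho_j(w))^\perp$, and let $\pi_j^\perp=\Id-\pi_j$.

The next lemma says that, seen from $w$, the transfer matrix is close to that of the zero sequence in a suitable basis. For $w=0$ it is the estimate used in \cite[Section 4.2]{ABOT} to extend the NLFT to $\ell^2$. Entropy at a general point of the disc was used for orthogonal polynomials by Bessonov and Denisov \cite{BD}.

\begin{lemma}\label{lem:local}
Let $w\in\D$ and $j<k$. There is a constant unitary matrix $U$ with $U\pi_k=\pi_jU$ such that
\[
\int_\T\big|\Theta_{j,k}-U(\pi_k+z^{k-j}\pi_k^\perp)\big|^2\,d\mu_w\le2\big(h_k(w)-h_j(w)\big).
\]
\end{lemma}

\begin{proof}
By continuity in $w$ and compactness of the unitary group, we may assume $w\ne0$. Put $m=k-j$ and $\Theta=\Theta_{j,k}$. Let $\widetilde\Theta$ be the polynomial which equals $z^m\Theta^*$ on $\T$, so that $\widetilde\Theta(w)=w^m\Theta(w)^{-1}$.

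Since $\rho_k=\rho_j\Theta$, the matrix $\Theta(w)$ maps $\ker\rho_k(w)$ onto $\ker\rho_j(w)$. Thus it is block triangular with respect to the decompositions given by $\pi_k$ and $\pi_j$, with diagonal blocks
\[
T_1:\operatorname{ran}\pi_k\to\operatorname{ran}\pi_j,\qquad
T_0:\operatorname{ran}\pi_k^\perp\to\operatorname{ran}\pi_j^\perp.
\]
On $\operatorname{ran}\pi_k$ we have $\rho_k(w)=\rho_j(w)T_1$, whence $|\det T_1|^2=e^{h_j(w)-h_k(w)}$. The restriction of $\widetilde\Theta(w)$ to $\operatorname{ran}\pi_j^\perp$ is $T_2:=w^mT_0^{-1}$. Because $|\det T_0||\det T_1|=|w|^{mn}$, we have $|\det T_2|=|\det T_1|$.

By polar decomposition, choose $U=U_1\oplus U_2$ with $U\pi_k=\pi_jU$ such that $U_1^*T_1$ and $T_2U_2$ are positive. On $\T$, the integrand in the lemma equals
\[
4n-2\Re\tr(\pi_kU^*\Theta)-2\Re\tr(\widetilde\Theta U\pi_k^\perp).
\]
This function is harmonic, so its integral is its value at $w$. That value is $2\sum(1-\lambda)$, where $\lambda$ runs over the $2n$ singular values of $T_1$ and $T_2$. Since $1-\lambda\le-\log\lambda$, it is at most $-4\log|\det T_1|=2(h_k(w)-h_j(w))$.
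\end{proof}

\section{Almost orthogonality of squared eigenfunctions}\label{sec:ao}

\subsection{A family of projections}

For $i\in\Z$ and $c\in\C^{n\times n}$, define
\[
\xi_i(c):=\bar z\,\Theta_ie_1\,c\,e_2^*\Theta_i^*.
\]
Then $|\xi_i(c)|=|c|$ on $\T$. Let $\mathcal H_{j,k}$ be the span of all $\xi_i(c)$ with $j<i\le k$.

On $L^2(\T;\C^{2n\times2n})$, let $P_+$ be the orthogonal projection onto $H^2$ and $P_-=\Id-P_+$. For $j,k\in\Z$, the operator
\[
Q_{j,k}X:=\Theta_j\,P_+(\Theta_j^*X\Theta_k)\,\Theta_k^*
\]
is the orthogonal projection onto $\Theta_jH^2\Theta_k^*$. As each $\Theta_{i,i+1}$ is analytic, this space decreases in $j$ and increases in $k$. Hence
\[
\Pi_{j,k}:=Q_{j,k}-Q_{k,j},\qquad j\le k,
\]
is an orthogonal projection which decreases in $j$ and increases in $k$. We have $\Pi_{k,k}=0$, and
\begin{equation}\label{eq:fix}
\Pi_{j,k}S=S\qquad\text{for }S\in\mathcal H_{j,k}.
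\end{equation}
To see this, let $j<i\le k$. The polynomial $\Theta_{j,i}e_1$ is divisible by $z$, so
\[
\Theta_j^*\xi_i(c)\Theta_k=\bar z\,\Theta_{j,i}e_1ce_2^*\Theta_{i,k}
\]
is analytic. On the other hand, $\Theta_k^*\xi_i(c)\Theta_j=\bar z\,\Theta_{i,k}^*e_1ce_2^*\Theta_{j,i}^*$ has only negative frequencies.

If $F=0$, then $\Pi_{k,l}$ annihilates $\mathcal H_{j,k}$. The goal of this section is the following substitute for general $F$. Its point is that an $\ell^1$ sum is controlled by an $\ell^2$ sum.

\begin{lemma}\label{lem:ao}
Let $2<p<\infty$. Let $j_\nu<k_\nu\le l_\nu$ be finitely many triples such that the intervals $(j_\nu,l_\nu]$ are disjoint, and let $S_\nu\in\mathcal H_{j_\nu,k_\nu}$. Then
\[
\Big\|\sum_\nu|\Pi_{k_\nu,l_\nu}S_\nu|\Big\|_{L^p}\le C_p\,\ent^{1/2}\Big(\sum_\nu\|S_\nu\|_{L^p}^2\Big)^{1/2}.
\]
\end{lemma}

\subsection{A local estimate}

\begin{lemma}\label{lem:triple}
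Let $j<k<l$, and let $X\in L^\infty$ satisfy
\begin{equation}\label{eq:degree}
P_+(z^{j-k}\Theta_{j,k}X)=0.
\end{equation}
Put $g=P_-(\Theta_{k,l}^*P_+X)$. For $2<t<\infty$ and $w\in\D$, there are constant matrices $x,y$ such that
\[
\int_\T|g-x-z^{k-l}y|\,d\mu_w\le C_t\big(h_l(w)-h_j(w)\big)^{1/2}\,\big\||X|+|P_+X|\big\|_{L^t(\mu_w)}.
\]
If $w=0$, one may take $x=y=0$.
\end{lemma}

\begin{proof}
Define $r\in(1,2)$ by $1/r=1/2+1/t$. Call a function \emph{small} if its $L^r(\mu_w)$ norm is bounded by the right side above, for some $C_t$.

If $f$ is small, then each of $P_\pm f$ is a constant plus a small function, and for $w=0$ no constant is needed. This follows from the M.~Riesz theorem applied to $f\circ\tau$, where $\tau$ is an automorphism of $\D$ with $\tau(0)=w$, because $(P_+f)\circ\tau-P_+(f\circ\tau)$ is constant.

Let $\pi=\pi_k(w)$. By Lemma \ref{lem:local} there are unitary matrices $U,V$ with
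\[
\Theta_{j,k}=U(\pi+z^{k-j}\pi^\perp)+O_1,\qquad
\Theta_{k,l}=(\pi+z^{l-k}\pi^\perp)V+O_2,
\]
where the squared $L^2(\mu_w)$ norms of $O_1$ and $O_2$ are at most $2(h_l(w)-h_j(w))$. By H\"older's inequality, $O_1X$ and $O_2^*P_+X$ are small. Multiplying \eqref{eq:degree} on the left by $\pi^\perp U^*$ yields
\[
\pi^\perp P_+X=-P_+(z^{j-k}\pi^\perp U^*O_1X)=c+f,
\]
with $c$ constant and $f$ small. Therefore
\[
\Theta_{k,l}^*P_+X=V^*\pi P_+X+z^{k-l}V^*c+\big(z^{k-l}V^*f+O_2^*P_+X\big).
\]
The projection $P_-$ annihilates the first term and preserves the second. It maps the third to a constant plus a small function. This proves the lemma.
\end{proof}

\subsection{Two real variable lemmas}

Write $\langle u\rangle_J$ for the average of $u$ over an arc $J$.

\begin{lemma}\label{lem:RH}
There is an absolute constant $C_0$ such that, for all arcs $J$, integers $m$ and matrices $x,y$,
\[
\sup_J|x+z^my|\le C_0\langle|x+z^my|\rangle_J.
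\]
\end{lemma}

\begin{proof}
Applying a norming functional, we may assume that $x,y$ are scalars. After rescaling, we must compare the $L^\infty[0,1]$ and $L^1[0,1]$ norms on the span of $1$ and $s\mapsto e^{ias}$, uniformly in $a>0$. By periodicity we may assume $a\le2\pi$. The span has the basis $1$, $(e^{ias}-1)/(ia)$. This pair extends continuously to $a=0$ and is linearly independent for every $a\in[0,2\pi]$. Compactness finishes the proof.
\end{proof}

The second lemma is a good-$\lambda$ inequality of the kind found in \cite{CP,AM}. We include the short proof.

\begin{lemma}\label{lem:goodlambda}
Let $1<p<\infty$, and let $u,v\in L^p(\T)$ be nonnegative. Suppose that for each dyadic arc $J$ there is a function $u_J\ge0$ with
\[
\langle|u-u_J|\rangle_J\le\inf_Jv,\qquad\sup_Ju_J\le C_0\langle u_J\rangle_J.
\]
Then $\|u\|_{L^p}\le C_p(\|u\|_{L^1}+\|v\|_{L^p})$.
\end{lemma}

\begin{proof}
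Let $\mathsf M_d$ be the dyadic maximal operator, and let $\lambda>\|u\|_{L^1}$ and $0<\gamma<1$. The set $\{\mathsf M_du>\lambda\}$ is the union of the maximal dyadic arcs $J$ with $\langle u\rangle_J>\lambda$, and these satisfy $\langle u\rangle_J\le2\lambda$. Suppose such an arc contains a point where $v\le\gamma\lambda$. Then $u_J\le3C_0\lambda$ on $J$. With $C_1=3C_0+1$, the part of $J$ where $\mathsf M_du>C_1\lambda$ therefore lies in $\{\mathsf M_d(|u-u_J|\mathbf 1_J)>\lambda\}$, which has measure at most $\gamma|J|$. Thus
\[
|\{\mathsf M_du>C_1\lambda\}|\le\gamma\,|\{\mathsf M_du>\lambda\}|+|\{v>\gamma\lambda\}|.
\]
Integration against $p\lambda^{p-1}d\lambda$ gives
\[
C_1^{-p}\|\mathsf M_du\|_{L^p}^p\le\|u\|_{L^1}^p+\gamma\|\mathsf M_du\|_{L^p}^p+\gamma^{-p}\|v\|_{L^p}^p.
\]
Now choose $\gamma=C_1^{-p}/2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:ao}}

Triples with $k_\nu=l_\nu$ contribute nothing. Consider one of the others and drop the index $\nu$. Put $X=\Theta_k^*S\Theta_k$ and $\Psi=\Theta_{k,l}$. The involution $X^\sharp:=\bar zX^*$ interchanges $P_+$ and $P_-$. Since $\Psi^*P_-X$ has only negative frequencies,
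\[
L(X):=P_+X-\Psi P_+(\Psi^*X)=\Psi P_-(\Psi^*P_+X).
\]
Moreover $L(X^\sharp)^\sharp=P_-X-P_-(X\Psi)\Psi^*=P_+(X\Psi)\Psi^*-P_+X$. Adding the two identities gives
\[
\Theta_k^*(\Pi_{k,l}S)\Theta_k=P_+(X\Psi)\Psi^*-\Psi P_+(\Psi^*X)=L(X)+L(X^\sharp)^\sharp,
\]
and hence
\begin{equation}\label{eq:twoterms}
|\Pi_{k,l}S|\le|P_-(\Psi^*P_+X)|+|P_-(\Psi^*P_+X^\sharp)|.
\end{equation}

Both $X$ and $X^\sharp$ satisfy \eqref{eq:degree}. Indeed, if $S=\xi_i(c)$ with $j<i\le k$, then
\[
\Theta_{j,k}X=\bar z\,\Theta_{j,i}e_1ce_2^*\Theta_{i,k},\qquad
\Theta_{j,k}X^\sharp=\Theta_{j,i}e_2c^*e_1^*\Theta_{i,k}.
\]
These have degree less than $k-j$, the second because $\Lambda e_2=e_2$. The two terms in \eqref{eq:twoterms} can thus be treated alike, and it suffices to estimate the bounded function
\[
u:=\sum_\nu|P_-(\Psi_\nu^*P_+X_\nu)|.
\]

Let $t=(2+p)/2$, let $\mathsf M$ be the Hardy--Littlewood maximal operator, and put
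\[
v:=\ent^{1/2}\Big(\sum_\nu\mathsf M\big[(|X_\nu|+|P_+X_\nu|)^t\big]^{2/t}\Big)^{1/2}.
\]
Given an arc $J$, choose $w$ with $1-|w|=|J|$ on the radius through the midpoint of $J$. The standard bounds for the Poisson kernel give $\langle f\rangle_J\lesssim\int f\,d\mu_w\lesssim\inf_J\mathsf Mf$ for $f\ge0$, with absolute constants. By Lemma \ref{lem:N} and disjointness of the intervals,
\[
\sum_\nu\big(h_{l_\nu}(w)-h_{j_\nu}(w)\big)\le\ent.
\]
Take $x_\nu,y_\nu$ from Lemma \ref{lem:triple} and set $u_J=\sum_\nu|x_\nu+z^{k_\nu-l_\nu}y_\nu|$. The Cauchy--Schwarz inequality gives $\langle|u-u_J|\rangle_J\le C_p\inf_Jv$. In the same way, the case $w=0$ gives $\|u\|_{L^1}\le C_p\inf_\T v$. Lemma \ref{lem:RH}, applied to each summand, gives $\sup_Ju_J\le C_0\langle u_J\rangle_J$.

By Lemma \ref{lem:goodlambda}, we conclude that $\|u\|_{L^p}\le C_p\|v\|_{L^p}$. Finally, the triangle inequality in $L^{p/2}$, the maximal theorem in $L^{p/t}$ and the M.~Riesz theorem yield
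\[
\|v\|_{L^p}^2\le C_p\,\ent\sum_\nu\|X_\nu\|_{L^p}^2=C_p\,\ent\sum_\nu\|S_\nu\|_{L^p}^2.
\]
This proves Lemma \ref{lem:ao}.\qed

\section{The Hausdorff--Young inequality and the Lipschitz bounds}\label{sec:HY}

Throughout this section, $2<p\le\infty$ and $1/p+1/q=1$.

\subsection{Orthogonalization along a tree}

We first prove a restricted type estimate. The partitions into intervals of equal mass are those of Christ and Kiselev \cite{CK}.

\begin{lemma}\label{lem:restricted}
Let $p<\infty$, let $\Omega\subset\Z$ be finite, and let $|c_i|\le1$. Then
\[
\Big\|\sum_{i\in\Omega}\xi_i(c_i)\Big\|_{L^p}\le C_p(1+\ent)^{\frac4{3(p-2)}}(\#\Omega)^{1/q}.
\]
\end{lemma}

\begin{proof}
\underline{\textbf{Step 1:} parameters.}
Put $\kappa=1/2-1/p=1/q-1/2$, and define $r>1$ by $1-1/r=\kappa/8$. The operator $P_+$ is bounded on $L^p(\T;\ell^r)$ for sequences with entries in a Hilbert space, with a bound independent of that space \cite{BCP}. Let $b\ge1$ be four times this bound. Fix an integer $R\ge2$ with $b\le R^{\kappa/8}$. All these numbers depend only on $p$.

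After adding zero coefficients, it suffices to treat sets whose cardinality is a power of $R$. Fix $m_0$, and let $\mathfrak a$ be the least constant such that
\[
\Big\|\sum_{i\in\Omega}\xi_i(c_i)\Big\|_{L^p}\le\mathfrak a\,(\#\Omega)^{1/q}
\]
whenever $|c_i|\le1$ and $\#\Omega=R^m$ with $0\le m\le m_0$. It is finite by the triangle inequality. We will bound it independently of $m_0$.

Let $S$ be such a sum, with $K:=\#\Omega=R^m$. Let $s_0\ge0$ be an integer to be chosen in terms of $p$ and $\ent$. If $m\le s_0$, then $\|S\|_{L^p}\le K\le R^{s_0/p}K^{1/q}$. Assume from now on that $m>s_0$.

\underline{\textbf{Step 2:} an orthogonal model.}
Start with an interval containing $\Omega$, and repeatedly divide each interval into $R$ children containing equally many points of $\Omega$. For $0\le s\le m$, generation $s$ is a family $\mathcal I_s$ of $R^s$ intervals. Let $S_I$ be the part of $S$ with indices in $I$. If $I=(j,k]$ and its parent has right endpoint $l$, put
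\[
T_I:=\Pi_{j,l}-\Pi_{k,l}.
\]
For the children of one parent, these are orthogonal projections with mutually orthogonal ranges. Define $\widetilde S_I=S_I$ for $I\in\mathcal I_m$, and then recursively
\[
\widetilde S_I:=\sum_{I'\text{ child of }I}T_{I'}\widetilde S_{I'}.
\]
By orthogonality, $\|\widetilde S_I\|_{L^2}^2\le\#(\Omega\cap I)$. Hence $\widetilde S:=\sum_{I\in\mathcal I_{s_0}}\widetilde S_I$ satisfies
\begin{equation}\label{eq:model}
\|\widetilde S\|_{L^2}^2\le R^{s_0}K.
\end{equation}

\underline{\textbf{Step 3:} the error.}
With $j,k,l$ as above, \eqref{eq:fix} gives
\[
\Delta_I:=S_I-T_IS_I=\Pi_{k,l}S_I.
\]
For $s\ge1$, split $\mathcal I_s$ into $R$ families, each containing one child of every parent. Within a family the intervals $(j,l]$ are disjoint. Lemma \ref{lem:ao} and the definition of $\mathfrak a$ therefore give
\begin{equation}\label{eq:level}
\Big\|\sum_{I\in\mathcal I_s}|\Delta_I|\Big\|_{L^p}
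\le C_p\,\ent^{1/2}R^{s/2}\,\mathfrak a\,(KR^{-s})^{1/q}
=C_p\,\ent^{1/2}R^{-\kappa s}\,\mathfrak a\,K^{1/q}.
\end{equation}
Iterating the identity
\[
S_I-\widetilde S_I=\sum_{I'\text{ child of }I}\big(\Delta_{I'}+T_{I'}(S_{I'}-\widetilde S_{I'})\big),
\]
we find
\[
S-\widetilde S=\sum_{s=s_0+1}^m\sum_{I\in\mathcal I_s}V_I\Delta_I.
\]
Here $V_I$ is the ordered product of the $T_{I'}$ over the ancestors $I'$ of $I$ in generations $s_0+1,\dots,s-1$.

Each $T_{I'}$ is a signed sum of four operators $Q_{j,k}$, and each $Q_{j,k}$ is $P_+$ conjugated by a pointwise isometry. Consequently $(f_I)\mapsto(V_If_I)$ has norm at most $b^s$ on $L^p(\T;\ell^r(\mathcal I_s))$. By H\"older's inequality in $I$ and the inclusion $\ell^1\subset\ell^r$,
\[
\Big\|\sum_{I\in\mathcal I_s}V_I\Delta_I\Big\|_{L^p}
\le R^{\kappa s/8}b^s\Big\|\sum_{I\in\mathcal I_s}|\Delta_I|\Big\|_{L^p}.
\]
We insert \eqref{eq:level} and sum over $s>s_0$ to get
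\[
\|S-\widetilde S\|_{L^p}\le C_p\,\ent^{1/2}R^{-3\kappa s_0/4}\,\mathfrak a\,K^{1/q}.
\]
Let $s_0\ge0$ be the least integer for which the factor in front of $\mathfrak aK^{1/q}$ is at most $1/2$. Then $R^{s_0}\le C_p(1+\ent)^{2/(3\kappa)}$.

\underline{\textbf{Step 4:} absorption.}
Since $|S|\le K$ pointwise, we have $|S|\le\min(K,|\widetilde S|)+|S-\widetilde S|$. By \eqref{eq:model},
\[
\int_\T\min(K,|\widetilde S|)^p\le K^{p-2}\|\widetilde S\|_{L^2}^2\le R^{s_0}K^{p-1}.
\]
In all cases, therefore, $\|S\|_{L^p}\le(R^{s_0/p}+\mathfrak a/2)K^{1/q}$. It follows that $\mathfrak a\le2R^{s_0/p}$. This is the claimed bound, because $\kappa p=(p-2)/2$.
\end{proof}

Now let $B'\in\Se$ be a second function, and mark the objects belonging to it with primes.

\begin{lemma}\label{lem:HY}
For every finitely supported sequence $c$ of $n\times n$ matrices,
\begin{equation}\label{eq:HY}
\Big\|\sum_j\Theta_je_1c_je_2^*(\Theta_j')^*\Big\|_{L^p}\le C_p(1+\ent)^{\frac2{p-2}}\|c\|_{\ell^q}.
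\end{equation}
Dually, for every $W\in L^q(\T;\C^{2n\times2n})$,
\begin{equation}\label{eq:HYdual}
\Big\|\Big(\int_\T e_1^*\Theta_j^*W\Theta_j'e_2\Big)_{j\in\Z}\Big\|_{\ell^p}\le C_p(1+\ent)^{\frac2{p-2}}\|W\|_{L^q}.
\end{equation}
\end{lemma}

\begin{proof}
For $p=\infty$, inequality \eqref{eq:HY} holds with constant one by the triangle inequality. Let $p<\infty$, and assume first that $B'=B$. Put $p_0=2+\frac23(p-2)$, with conjugate exponent $q_0$. Applying Lemma \ref{lem:restricted} to the dyadic level sets of $|c_j|$, we see that $c\mapsto\sum\xi_j(c_j)$ maps the Lorentz space $\ell^{q_0,1}$ to $L^{p_0}$ with norm at most $C_p(1+\ent)^{2/(p-2)}$. Real interpolation with the bound from $\ell^1$ to $L^\infty$ \cite[Chapter V]{SW} shows that it maps $\ell^q$ to $L^{p,q}\subset L^p$, with the stated bound.

In general, apply this case in dimension $2n$ to $B\oplus B'$, whose coefficient sequence is $F\oplus F'$, and to the matrices $\left(\begin{smallmatrix}0&c_j\\0&0\end{smallmatrix}\right)$. After a permutation of coordinates, the resulting sum is the one in \eqref{eq:HY}, padded with zeros.
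\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:inverse}}

Write $X^{-*}=(X^*)^{-1}$, and define
\[
W:=\Gamma(\Gamma')^{-1}-\Gamma^{-*}(\Gamma')^*
=\Gamma^{-*}\big(\Gamma^*\Gamma-(\Gamma')^*\Gamma'\big)(\Gamma')^{-1}.
\]
By \eqref{eq:weight}, both $\Gamma^*\Gamma$ and $(\Gamma')^*\Gamma'$ are at least $\epsilon\Id$, and so
\begin{equation}\label{eq:W}
|W|\le\sqrt2\,\epsilon^{-1}|B-B'|.
\end{equation}
We have $\Theta_j^*W\Theta_j'=N_j(N_j')^{-1}-(N_j'N_j^{-1})^*$. Lemma \ref{lem:N} and the mean value property give
\begin{equation}\label{eq:identity}
\int_\T\Theta_j^*W\Theta_j'=R_j-R_j^{-*},\qquad
R_j:=N_j(0)N_j'(0)^{-1}=\begin{pmatrix}a_j&x_j\\0&d_j\end{pmatrix}.
\end{equation}
Here $a_j$ and $d_j=D_{\ge j}(0)D'_{\ge j}(0)^{-1}$ are triangular with positive diagonal.

The upper right block of $R_j-R_j^{-*}$ is $x_j$, so $(x_j)$ is the sequence estimated in \eqref{eq:HYdual}. For the diagonal blocks, note that a triangular matrix $a$ with positive diagonal satisfies $|a-\Id|\le|a-a^{-*}|$. Indeed, $a^{-*}$ is triangular of the opposite kind, and $|t-1|\le|t-t^{-1}|$ for $t>0$. Hence \eqref{eq:identity} implies
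\[
|a_j-\Id|\le\|W\|_{L^1},\qquad|d_j-\Id|\le\|W\|_{L^1}.
\]

We compare the upper right blocks in $N_j(0)=R_jN_j'(0)$, using \eqref{eq:N0}, and multiply on the right by $D'_{\ge j+1}(0)^{-1}$. The result is
\[
F_jd_{j+1}=a_jF_j'+x_jH_j'.
\]
It follows that
\[
|F_j-F_j'|\le|x_j|+\big(\|F_j\|_\op+\|F_j'\|_\op\big)\|W\|_{L^1}.
\]
By \eqref{eq:entropy} and $\|F_j\|_\op\le1$, the sequence $\|F_j\|_\op$ has $\ell^p$ norm at most $\ent^{1/p}$. The same holds for $F'$. Now \eqref{eq:inverse} follows from \eqref{eq:HYdual} and \eqref{eq:W}.\qed

\subsection{Proof of Theorem \ref{thm:forward}}

The function $\Theta_j(\Theta_j')^*=M_{<j}(M'_{<j})^*$ converges in $L^2$ to $\Id$ as $j\to-\infty$ and to $M(M')^*$ as $j\to\infty$. By telescoping,
\begin{equation}\label{eq:telescope}
M(M')^*-\Id=\sum_j\Theta_j\,(Y_j-Y_j')(Y_j')^*\,(\Theta_j')^*\quad\text{in }L^2.
\end{equation}

By \eqref{eq:entropy}, all $F_j$ and $F_j'$ lie in the compact convex set of matrices $X$ with $\|X\|_\op^2\le1-\epsilon^n$. On constant matrices, the diagonal blocks $E,H$ of $Y_\alpha(X)$ are Cholesky factors of $\Id-XX^*$ and $\Id-X^*X$, and the lower left block is $-H^{-*}X^*E$. Thus $Y_\alpha$ is smooth near this set, and its diagonal blocks have vanishing derivative at $0$. Also $Y_\alpha(0)=\Id$. Hence the off-diagonal blocks of $(Y_j-Y_j')(Y_j')^*$ are bounded by $C_{\epsilon,n}|F_j-F_j'|$, and its diagonal blocks by
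\[
C_{\epsilon,n}\big(|F_j|+|F_j'|\big)|F_j-F_j'|.
\]

Consider a partial sum of \eqref{eq:telescope}. The contribution of the upper right blocks is estimated by \eqref{eq:HY}. So is that of the lower left blocks, after taking adjoints and exchanging $B$ and $B'$. By Cauchy--Schwarz and \eqref{eq:entropy}, the diagonal blocks contribute at most $C_{\epsilon,n}\|F-F'\|_{\ell^2}$ pointwise, and $\|F-F'\|_{\ell^2}\le\|F-F'\|_{\ell^q}$. We pass to an almost everywhere convergent subsequence of partial sums. Since $|M(M')^*-\Id|=|M-M'|$, the theorem follows.\qed

\section{Counterexamples and the proof of Theorem \ref{thm:sharp}}\label{sec:ex}

For parts \ref{it:two} and \ref{it:line} we may assume $n=1$, since scalar examples can be padded with zeros. In this case
\[
Y(\beta):=Y_\alpha(\beta)=\begin{pmatrix}\bar d&\beta\\-\bar\beta&d\end{pmatrix},
\]
where $d$ is the outer function with $|d|^2=1-|\beta|^2$ and $d(0)>0$.

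\subsection{Failure of uniform continuity into \texorpdfstring{$\ell^2$}{l2}}

We use widely separated blocks whose transforms live on consecutive short arcs. This is the configuration in Denisov's counterexample \cite{De} to the strong nonlinear Carleson conjecture. The logarithm it produces goes back to Muscalu, Tao and Thiele \cite{MTT}. Here we insert very weak blocks between strong ones. They rotate the transforms of the strong blocks by angles of order one.

Fix a nonzero smooth function $0\le\chi\le1$ supported in $(-1/4,1/4)$. Let $K$ be large, and for $1\le\nu\le K$ put $\chi_\nu(e^{i\theta})=\chi(K\theta-\nu)$, $|\theta|\le\pi$. Let
\[
t=\frac{1-\epsilon}2,\qquad s=\Big(\frac c{\log K}\Big)^{1/2}<t,
\]
where $c>0$ is an absolute constant chosen below. Set $\beta_\nu=t\chi_\nu$ for odd $\nu$ and $\beta_\nu=s\chi_\nu$ for even $\nu$. Let $d_\nu$ be the corresponding outer functions.

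The supports of the $\beta_\nu$ are disjoint. So for any unimodular functions $u_\nu$, the ordered product of the $Y(u_\nu\beta_\nu)$ has upper right and lower right entries
\begin{equation}\label{eq:product}
\sum_\nu u_\nu\beta_\nu\prod_{\mu<\nu}\bar d_\mu\prod_{\mu>\nu}d_\mu
\qquad\text{and}\qquad\prod_\nu d_\nu.
\end{equation}
The same holds with all indices restricted to be odd. In both cases the lower right entry is outer, of modulus at least $\sqrt{1-t^2}>1/2$ on $\D$.

Off the support of $\chi_\mu$ we have
\[
d_\mu(e^{i\theta})=\exp\Big(\frac i{4\pi}\int_{-\pi}^{\pi}\cot\frac{\theta-\tau}2\,\log\big(1-\beta_\mu(e^{i\tau})^2\big)\,d\tau\Big).
\]
Let $\nu$ be odd. On the support of $\chi_\nu$, the even indices $\mu$ thus contribute to the first expression in \eqref{eq:product} the factor $e^{i\omega(\theta)}$, where
\[
\omega(\theta)=\frac1{4\pi}\sum_{\mu\text{ even}}\int_{-\pi}^{\pi}\Big|\cot\frac{\theta-\tau}2\,\log\big(1-s^2\chi_\mu(e^{i\tau})^2\big)\Big|\,d\tau.
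\]
The term with index $\mu$ is comparable to $s^2/|\mu-\nu|$. Its oscillation on the support of $\chi_\nu$ is $O(s^2/|\mu-\nu|^2)$. We can therefore choose $c$ so that, with $\omega_\nu:=\omega(\nu/K)$ and a constant $c_1>0$ independent of $K$ and $\nu$,
\begin{equation}\label{eq:phase}
c_1\le\omega_\nu\le\pi,\qquad\omega=\omega_\nu+O(s^2)\ \text{ on the support of }\chi_\nu.
\end{equation}

Next we pass to finite sequences. Approximate each $\beta_\nu$ in $C^1$ by a trigonometric polynomial $p_\nu$. Then $Y(p_\nu)$ approximates $Y(\beta_\nu)$ uniformly, because the Hilbert transform maps $C^1$ to $L^\infty$. By the Fej\'er--Riesz theorem $Y(p_\nu)$ is a Laurent polynomial. By \cite[Section 3.4]{ABOT} it is the NLFT of a finitely supported sequence $f^\nu$. Choose an integer $L$ such that all $f^\nu$ are supported in $(-L/2,L/2)$, and define
\[
F_j:=\sum_{\nu}f^\nu_{j-\nu L},\qquad F_j':=\sum_{\nu\text{ odd}}e^{i\omega_\nu}f^\nu_{j-\nu L}.
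\]
By the symmetries of the NLFT under translation and phase rotation,
\[
\mathcal F_\alpha(F)=\prod_\nu^{\curvearrowright}Y(z^{\nu L}p_\nu),\qquad
\mathcal F_\alpha(F')=\prod_{\nu\text{ odd}}^{\curvearrowright}Y(e^{i\omega_\nu}z^{\nu L}p_\nu).
\]
Choose the $p_\nu$ so that, for every $L$, these products are uniformly within $s$ of the same products formed with $\beta_\nu$. By the maximum principle, their lower right entries are then polynomials without zeros in the closed disc, and so are outer. Their upper right entries $B,B'$ are bounded by $t+s<1-\epsilon$. Thus $B,B'\in\Se$, and $F,F'$ are the associated sequences.

By \eqref{eq:product} and \eqref{eq:phase}, we have $\|B-B'\|_{L^\infty}=O(s)$, which tends to zero as $K\to\infty$. On the other hand, $\|F-F'\|_{\ell^2}\ge|e^{ic_1}-1|\,\|F'\|_{\ell^2}$, and
\[
\|F'\|_{\ell^2}^2\ge1-\prod_j(1-|F_j'|^2)=1-D'(0)^2\ge1-\|D'\|_{L^2}^2=\|B'\|_{L^2}^2.
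\]
The right side stays bounded below, since $|B'|$ is within $s$ of $t\sum_{\nu\text{ odd}}\chi_\nu$. This proves part \ref{it:two}.

\subsection{The Hausdorff--Young line}

Let $F=\tau\mathbf 1_{[0,K)}$ and $F'=0$. As $\tau\to0$, we have $D\to1$ uniformly on the closed disc and $B/\tau\to\sum_{0\le j<K}z^j$ uniformly on $\T$. In particular, $D$ is outer and $B\in\Se$ for small $\tau$. A Lipschitz bound from $L^q$ to $\ell^p$ would give
\[
K^{1/p}\lesssim\Big\|\sum_{0\le j<K}z^j\Big\|_{L^q}\lesssim K^{1-1/q}\log K
\]
for all $K\ge2$. This forces $1/p+1/q\le1$ and proves part \ref{it:line}.

\subsection{Dependence on the dimension}

\underline{\textbf{Step 1:} a solvable class of data.}
Let $n=2K+1$, and index rows and columns by the integers in $[-K,K]$. Given a real matrix $b$ with $\|b\|_\op\le1-\epsilon$, define $B\in\Se$ by $B_{xy}=z^{x+y}b_{xy}$, and put
\[
\mathsf w:=\begin{pmatrix}\Id&b\\b^T&\Id\end{pmatrix}.
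\]
Fix $j$. Give the index $x$ in the first half of $\mathsf w$ the level $j-x$, and the index $y$ in the second half the level $y$. Let $\Xi$ be the diagonal matrix with entries $z^{\text{level}}$. Then $N_j^*N_j=\Xi^*\mathsf w\,\Xi$ by \eqref{eq:weight}. Order the indices by increasing level, with the first half coming first in case of a tie. Let $\mathsf w=\mathsf c^T\mathsf c$, where $\mathsf c$ is upper triangular in this order and has positive diagonal.

The function $\Xi^*\mathsf c\,\Xi$ is a polynomial with constant determinant. Its value at $0$ retains only the diagonal of $\mathsf c$ and the entries $(x,y)$ of the upper right block with $x+y=j$. The quotient $N_j(\Xi^*\mathsf c\,\Xi)^{-1}$ is unitary on $\T$ and invertible in $H^\infty$, hence constant. Its value at $0$ is block triangular, with triangular diagonal blocks that have positive diagonal. So it is the identity, and $N_j=\Xi^*\mathsf c\,\Xi$.

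In particular, all $D_{\ge j}(0)$ are diagonal. By \eqref{eq:N0}, the columns of $Y_je_2$ are then the normalized columns of $N_j(0)e_2$. Take $j=2x$, and let $\mathsf c_x=\left(\begin{smallmatrix}a&u\\0&v\end{smallmatrix}\right)$ be the block of $\mathsf c$ on the two indices of level $x$. The matrix $\mathsf g:=(\mathsf c_x^T\mathsf c_x)^{-1}$ is the last $2\times2$ block of the inverse of $\mathsf w_x$, the principal submatrix of $\mathsf w$ on the levels at most $x$. We obtain
\begin{equation}\label{eq:partial}
(F_{2x})_{xx}=\frac u{\sqrt{u^2+v^2}}=-\frac{\mathsf g_{12}}{\sqrt{\mathsf g_{11}\mathsf g_{22}}}.
\end{equation}

\underline{\textbf{Step 2:} a perturbed Hilbert matrix.}
By the hypothesis of part \ref{it:dim}, we can choose $0<\eta<1/2$ with
\begin{equation}\label{eq:eta}
\sin\pi\eta<1-\epsilon,\qquad\eta>\frac12-\frac1{2p}.
\end{equation}
For $1\le m\le K$ and small $\tau\ge0$, take
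\[
b_{xy}=-\frac{\sin\pi\eta}{\pi(x-y+\frac12)}-\frac\tau m\mathbf 1_{\{0\le x,y<m\}}.
\]
The matrix $1/(\pi(x-y+\frac12))$ has a unimodular symbol, so it has norm one on $\ell^2(\Z)$. Hence $\|b\|_\op\le\sin\pi\eta+\tau$. If $B'$ corresponds to $\tau=0$, then $|B-B'|=\tau$ on $\T$.

Let $0\le x<m$, and write the indices of $\mathsf w_x$ as $x+k$ in the first half and $x-l$ in the second, with $k,l\ge0$. Then $\mathsf w_x$ is a finite section of
\begin{equation}\label{eq:hilbert}
\begin{pmatrix}\Id&-\mathsf H\\-\mathsf H^T&\Id\end{pmatrix},\qquad
\mathsf H_{kl}=\frac{\sin\pi\eta}{\pi(k+l+\frac12)}+\frac\tau m\mathbf 1_{\{k<m-x,\ l<x+1\}}.
\end{equation}
This operator is positive and invertible, so the inverses of its finite sections converge strongly to its inverse. As $K\to\infty$, the quotient $\mathsf g_{12}/\sqrt{\mathsf g_{11}\mathsf g_{22}}$ therefore converges to the same quotient $r_x(\tau)$, formed from the inverse of \eqref{eq:hilbert} at the two indices $k=0$ and $l=0$.

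Suppose that the Lipschitz constants from $L^\infty$ to $\ell^p$ were bounded in $n$. Using \eqref{eq:partial}, and letting first $K\to\infty$ and then $\tau\to0$, we would get
\begin{equation}\label{eq:assume}
\sup_m\sum_{0\le x<m}|r_x'(0)|^p<\infty.
\end{equation}

\underline{\textbf{Step 3:} the derivative.}
Let $\mathsf H_0$ be the symmetric matrix $\mathsf H$ at $\tau=0$, and put
\[
f_\pm:=(\Id\mp\mathsf H_0)^{-1}\delta_0,\qquad g_\pm:=f_\pm(0)>0,\qquad\sigma_\pm(a):=\sum_{k<a}f_\pm(k).
\]
The Neumann series shows that $f_+$ is positive and decreasing, and that $|f_-|\le f_+$.

The quotient $r_x$ does not change when $\mathsf H$ is transposed. To compute $r_x'(0)$, we may thus replace the perturbation by its symmetric part. For symmetric $\mathsf H$ the quotient is $(g_+-g_-)/(g_++g_-)$, with $g_\pm$ formed from $\mathsf H$. Differentiation gives
\[
r_x'(0)=\frac{2\big(g_-\sigma_+(a_1)\sigma_+(a_2)+g_+\sigma_-(a_1)\sigma_-(a_2)\big)}{m(g_++g_-)^2},
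\]
where $a_1\le a_2$ are the numbers $m-x$ and $x+1$. By the properties of $f_\pm$,
\[
\sigma_-(a_1)\sigma_-(a_2)\ge-\tfrac14\big(\sigma_-(a_2)-\sigma_-(a_1)\big)^2
\ge-\Big(\frac{a_2-a_1}{2a_1}\Big)^2\sigma_+(a_1)^2,
\]
and $\sigma_+(a_2)\ge\sigma_+(a_1)\ge a_1\sigma_+(m)/m$. Hence there is $\gamma>0$, depending only on $\eta$, such that for large $m$
\[
r_x'(0)\ge\gamma\,\sigma_+(m)^2/m\qquad\text{whenever }|x-m/2|\le\gamma m.
\]
Now \eqref{eq:assume} gives $\sigma_+(m)^2\lesssim m^{1-1/p}$. Since $f_+$ is decreasing,
\begin{equation}\label{eq:decay}
f_+(m)\lesssim m^{-\frac12-\frac1{2p}}.
\end{equation}

\underline{\textbf{Step 4:} the contradiction.}
We test against a classical eigenvector of the Hilbert matrix, compare \cite{Ro}. Define $\psi_k>0$ by $\sum_k\psi_ks^k=(1-s)^{\eta-1}$, so that $\psi_0=1$ and $\psi_k\lesssim(k+1)^{-\eta}$. Euler's beta integral gives
\[
\sum_{l\ge0}\frac{\psi_l}{k+l+1-\eta}=\int_0^1s^{k-\eta}(1-s)^{\eta-1}\,ds=\frac\pi{\sin\pi\eta}\,\psi_k.
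\]
As $1-\eta>1/2$, it follows that $\mathsf H_0\psi\ge\psi$ entrywise. By \eqref{eq:eta} and \eqref{eq:decay}, the sum $\sum_kf_+(k)\psi_k$ is finite. But $f_+=\delta_0+\mathsf H_0f_+$ and all terms are positive, so
\[
\sum_kf_+(k)\psi_k=1+\sum_kf_+(k)(\mathsf H_0\psi)_k\ge1+\sum_kf_+(k)\psi_k.
\]
This contradiction proves part \ref{it:dim} and completes the proof of Theorem \ref{thm:sharp}.\qed

\section*{Glossary}
\addcontentsline{toc}{section}{Glossary}

\begin{tabular}{l p{0.75\textwidth}}
$|\cdot|$, $\|\cdot\|_\op$ & Hilbert--Schmidt norm and operator norm\\
$\ent$ & The entropy bound $n\log(1/\epsilon)$\\
$e_1,e_2$ & The two block columns of the $2n\times2n$ identity\\
$\Theta_j$, $\Theta_{j,k}$ & The transfer matrices $M_{<j}\Lambda^j$ and $\Theta_j^*\Theta_k$\\
$N_j$ & The outer factor in \eqref{eq:weight}\\
$\rho_j$, $h_j$ & The lower block row of $\Theta_j$, and $-\log\det\rho_j\rho_j^*$ on $\D$\\
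$\mu_w$ & Harmonic measure for $w\in\D$\\
$\xi_i(c)$, $\mathcal H_{j,k}$ & Squared eigenfunctions, and their span over $j<i\le k$\\
$P_+$, $P_-$ & Projections onto nonnegative and negative frequencies\\
$Q_{j,k}$, $\Pi_{j,k}$ & Projection onto $\Theta_jH^2\Theta_k^*$, and $Q_{j,k}-Q_{k,j}$
\end{tabular}

\end{document}
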